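\documentclass[preprint,aps,prd,nofootinbib,tightenlines]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Coherent contributions for the kaon pair from the $\rho$ and $\omega$ families in the $B\to K\bar K h$ decays}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the coherent sum of the contributions from $\rho(770)$, $\omega(782)$ and all their excited states to the kaon pair in $B\to K\bar Kh$, where $h=(\pi,K,\eta^{(\prime)})$. In the quasi-two-body framework, the $P$-wave spectrum of a charged kaon pair is found to equal that of the pion pair times a ratio of measured spectral functions, with no resonance coupling, relative phase or hard kernel left over. For a neutral pair the two families interfere. Two-body data and $U$-spin show that in $B^+\to\pi^+K\bar K$ this enhances $K^+K^-$ by a factor $3.5\pm0.9$ and suppresses $K^0\bar K^0$. From the $\pi^+\pi^-$ $P$ wave measured by LHCb we predict the branching fraction $(2.5\pm0.9)\times10^{-7}$ for $B^+\to\pi^+[K^+K^-]_P$ with $1.06<m_{KK}<1.38$~GeV. A $U$-spin relation which does not use factorization gives $2.1\times10^{-7}$. The component attributed to $\rho(1450)^0$ by LHCb amounts to $(3.8\pm0.3)\times10^{-7}$ in the same range, so the order-of-magnitude conflict with flavour symmetry reported for this component is absent there.
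\end{abstract}

\maketitle

\section{Introduction}\label{sec-int}

Charmless three-body $B$ decays are usually analysed, by experiment and by theory, as sums over intermediate resonances. This is efficient when the resonances are narrow and isolated. The $P$-wave kaon pair above $1$~GeV is a different case. It receives contributions of similar size from the tails of $\rho(770)$ and $\omega(782)$ and from several broad excited states, all with the same angular distribution. A Dalitz plot is sensitive to their coherent sum, while the share of any one of them depends on the line shapes chosen.

In the decays $B^\pm\to\pi^\pm K^+K^-$, the LHCb Collaboration obtained the fit fraction $(30.7\pm1.2\pm0.9)\%$ for $\rho(1450)^0$~\cite{LHCb-KK}, which corresponds to a branching fraction of $(1.60\pm0.14)\times10^{-6}$~\cite{PDG}. The same resonance contributes only $(7.9\pm3.0)\times10^{-7}$ to $B^\pm\to\pi^\pm\pi^+\pi^-$~\cite{LHCb-PRL,LHCb-PRD}. Flavour $SU(3)$ gives $0.107$ for the ratio of the $K^+K^-$ and $\pi^+\pi^-$ widths of $\rho(1450)^0$~\cite{Wang20}, and the perturbative QCD (PQCD) prediction $9.46\times10^{-8}$~\cite{Wang21} is $17$ times smaller than the $K^+K^-$ measurement. This puzzle has been read as pointing to an unexpectedly large coupling of $\rho(1450)$ to kaons~\cite{CC20}; see also Ref.~\cite{ZLL}.

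The importance of the $\rho(770)$ tail was pointed out by Wang in Ref.~\cite{Wang20}, where its interference with $\rho(1450)$ was also considered with a free phase. In Ref.~\cite{Wang21} he calculated the contributions of $\rho(770,1450,1700)$ and $\omega(782,1420,1650)$ to $B\to K\bar Kh$ one at a time, and found the tails to be larger than the excited states. Jia {\it et al.} have recently done the same for $h=\eta^{(\prime)}$~\cite{Jia26}. They left the total branching fractions and $CP$ asymmetries open, in part because the relative phases are unknown. The effect of these phases can be large. The six results of Ref.~\cite{Wang21} for $B^+\to\pi^+K^+K^-$ add up to $3.8\times10^{-7}$, but the triangle inequality allows their coherent sum to be as large as $1.8\times10^{-6}$.

In this work we obtain the coherent sum without determining the phases of the individual resonances. The sum over the $\rho$ family is taken from $\tau$ decay, the $\omega$ family is tied to it by a selection rule, and the hard kernel is eliminated with the pion pair. The tools are known. Spectral functions from $\tau$ decay were used for $B\to D^{(*)}X$ by Ligeti, Luke and Wise~\cite{LLW}, and kaon form factors for $B\to D^{(*)}K\bar K$ in Ref.~\cite{CHST}. The flavour decomposition of these form factors is found in Refs.~\cite{BKK,CCS,Wang21}, and $U$-spin analyses of charged $B$ decays in Refs.~\cite{SS,BGR,XLH}. To our knowledge, the new results are the relations between the full $P$-wave spectra, the determination of the $\rho$--$\omega$ interference in $B^+\to\pi^+K\bar K$, and the prediction of one LHCb amplitude from the other.

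This paper is organized as follows. Section~\ref{sec-ff} discusses the kaon form factors and extracts their modulus from data. The relations between the differential branching fractions are derived in Sec.~\ref{sec-kin}. Section~\ref{sec-res} contains the numerical results and the comparison with LHCb, and Sec.~\ref{sec-sum} the summary. The line shapes and the $U$-spin amplitudes are given in the Appendices.

\section{Kaon time-like form factors}\label{sec-ff}

We assume isospin symmetry and define, with $s=m^2=(p_1+p_2)^2$,
\begin{equation}
\langle K^+(p_1)K^-(p_2)|\bar q\gamma_\mu q|0\rangle=(p_1-p_2)_\mu F^q(s),\qquad q=u,d .
\end{equation}
For $K^0\bar K^0$ the functions $F^u$ and $F^d$ are interchanged. The isovector form factor and the ratio of the isoscalar one to it are
\begin{equation}
F_K=F^u-F^d,\qquad r=\frac{F^u+F^d}{F^u-F^d}=1+\frac{2F^d}{F_K}.
\end{equation}
In a resonance model $F_K$ is the sum over the $\rho$ family and $rF_K$ the sum over the $\omega$ family. As in Ref.~\cite{Wang21}, the $s\bar s$ source, which produces the $\phi$ family, is not included. Let $J^{1,0}_\mu=(\bar u\gamma_\mu u\mp\bar d\gamma_\mu d)/\sqrt2$, and let $J^c_\mu$ be the charged partner of $J^1_\mu$. Up to a sign for each final state, their form factors $F^i$ are
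\begin{equation}
\begin{array}{c|ccccc}
 &\;\pi^+\pi^-\;&\;K^+K^-\;&\;K^0\bar K^0\;&\;\pi^+\pi^0\;&\;K^+\bar K^0\\ \hline
J^1&\sqrt2F_\pi&F_K/\sqrt2&-F_K/\sqrt2&&\\
J^0&0&rF_K/\sqrt2&rF_K/\sqrt2&&\\
J^c&&&&\sqrt2F_\pi&F_K
\end{array}
\label{eq-ff}
\end{equation}
where $F_\pi$ is the pion vector form factor.

The function $F^d$ obeys a selection rule of the $G$-parity type. For $m_s=m_u$, charge conjugation followed by the exchange $u\leftrightarrow s$ is a symmetry of QCD. It maps $K^+=u\bar s$ to itself and $K^-$ to itself, with opposite phases, so it leaves $|K^+(p_1)K^-(p_2)\rangle$ invariant. It reverses the sign of $\bar d\gamma_\mu d$. Hence
\begin{equation}
F^d(s)=0,\qquad r(s)=1\qquad\quad(m_s=m_u)
\label{eq-r}
\end{equation}
at every $s$, with all final-state interactions included. For unequal masses $F^d$ still needs an additional quark loop, because neither kaon has a valence $d$ quark. Thus $r-1$ is suppressed both by $SU(3)$ and by the OZI rule. Equation~(\ref{eq-r}) is the model-independent form of the constraint $c_\omega=c_\rho$ used in the fits of Ref.~\cite{BKK}. It can fail near a narrow state, and we shall stay above $\phi(1020)$ in the comparison with LHCb.

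With $\beta_P=(1-4m_P^2/s)^{1/2}$, the spectral functions are
\begin{equation}
v_\pi(s)=\frac{\beta_\pi^3}{12}|F_\pi(s)|^2,\qquad v_K(s)=\frac{\beta_K^3}{24}|F_K(s)|^2 .
\end{equation}
In this normalization a narrow vector meson with decay constant $f_V$ contributes $2\pi^2f_V^2\delta(s-m_V^2)$. The function $v_K$ is measured in $\tau^-\to K^-K^0\nu_\tau$. A narrow bin around $s$ which holds the fraction $n$ of the events gives~\cite{Tsai}
\begin{equation}
\int_{\rm bin}v_K\,ds=\frac{2{\mathcal B}(\tau^-\to K^-K_S\nu_\tau)}{6|V_{ud}|^2S_{\rm EW}{\mathcal B}_e}\,
\frac{m_\tau^8\,n}{(m_\tau^2-s)^2(m_\tau^2+2s)} .
\label{eq-tau}
\end{equation}
We use the fractions $n$ and the branching fraction $(0.739\pm0.023)\times10^{-3}$ from BaBar~\cite{BaBar-tau}, together with $|V_{ud}|^2=0.948$, $S_{\rm EW}=1.02$, ${\mathcal B}_e=0.1782$ and $m_\tau=1.7769$~GeV. The coefficient of $n/[(m_\tau^2-s)^2(m_\tau^2+2s)]$ is then $0.1420$~GeV$^8$. The results are listed in Table~\ref{tab-v}, and their sum is\footnote{The spectral function $V$ tabulated in Ref.~\cite{BaBar-tau}, converted by $v_K=2\pi V/S_{\rm EW}$, is $5\%$ higher than our evaluation from the event fractions. We have enlarged the error to cover this.}
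\begin{equation}
I_K=\int_{m<1.66\,{\rm GeV}}v_K\,ds=(1.25\pm0.07)\times10^{-2}~{\rm GeV}^2 .
\label{eq-IK}
\end{equation}
These numbers contain every $\rho$ state and all interference between them. They also support the large virtual contribution of Refs.~\cite{Wang20,Wang21}. At $m=1.10$~GeV they give $|F_K|^2\approx1.3$, while the $\rho(1450)$ term of Ref.~\cite{Wang21} alone gives $0.12$.

\begin{table}[t]
\caption{Spectral functions. The second column lists the BaBar event fractions~\cite{BaBar-tau} for the original bins, to each of which Eq.~(\ref{eq-tau}) is applied. The value of $v_K$ is the bin average. The pion quantities are evaluated at the bin centre in Appendix~\ref{app-ls}.}
\label{tab-v}
\begin{ruledtabular}
\begin{tabular}{ccccccc}
$m$ (GeV)&$10^3n$&$10^3\!\int v_Kds$ (GeV$^2$)&$10^3v_K$&$|F_\pi|^2$&$10^3v_\pi$&$v_K/2v_\pi$\\ \hline
0.98--1.06&5.6, 26.0&0.194&&&&\\
1.06--1.14&46.0, 70.8&0.790&4.49&1.70&128&0.0175\\
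1.14--1.22&84.4, 92.3&1.361&7.21&1.13&86.5&0.0417\\
1.22--1.30&98.2, 98.4&1.795&8.90&0.773&59.7&0.0745\\
1.30--1.38&96.3, 90.2&2.121&9.89&0.483&37.7&0.131\\
1.38--1.46&87.8, 65.1&2.307&10.15&0.208&16.3&0.311\\
1.46--1.54&57.3, 38.1&2.125&&&&\\
1.54--1.66&36.9&1.78&&&&\\
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Kinematics and differential branching fraction}\label{sec-kin}

In the quasi-two-body framework~\cite{WL,Wang21,Jia26}, each $P$-wave two-meson distribution amplitude is the vector form factor times a function of the quark momentum fraction. That function is taken to be the same for $\pi\pi$ and $K\bar K$, and for all resonances. The decay amplitude is linear in the distribution amplitudes, so it has the form
\begin{equation}
{\mathcal M}=(p_1-p_2)\cdot p_3\sum_iF^i(s)H_i(s).
\label{eq-amp}
\end{equation}
Here $p_3$ is the momentum of $h$, and the sum runs over $i=1,0$ for a neutral pair and $i=c$ for a charged one. The kernels $H_i$ contain the CKM factors, the Wilson coefficients and all the convolutions, including the nonfactorizable and annihilation diagrams. They do not depend on whether the pair is $\pi\pi$ or $K\bar K$. This is the only property of the framework that we use. It is a model assumption, the one made in Refs.~\cite{Wang21,Jia26}, and it will be removed in Eq.~(\ref{eq-RU}).

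In the rest frame of the pair, $(p_1-p_2)\cdot p_3=-2\vec q\cdot\vec q_h$, with $|\vec q\,|=\sqrt s\,\beta/2$ and $|\vec q_h|=\sqrt{\lambda/4s}$, where $\lambda=\lambda(m_B^2,s,m_h^2)$ is the K\"all\'en function. We write $\|X\|^2=(|X|^2+|\bar X|^2)/2$ for the $CP$ average. Integration over the helicity angle gives
\begin{equation}
\frac{d{\mathcal B}}{ds}=\frac{\tau_B|\vec q\,|^3|\vec q_h|^3}{48\pi^3m_B^3}\Big\|\sum_iF^iH_i\Big\|^2
=\frac{\beta^3}{24}\Big\|\sum_iF^ia_i\Big\|^2,\qquad
a_i=\left(\frac{\tau_B\lambda^{3/2}}{128\pi^3m_B^3}\right)^{1/2}\!H_i .
\end{equation}
With Eq.~(\ref{eq-ff}), and with the bachelor state understood, one has
\begin{align}
\frac{d{\mathcal B}(\pi^+\pi^0)}{ds}&=v_\pi\|a_c\|^2,&\frac{d{\mathcal B}(K^+\bar K^0)}{ds}&=v_K\|a_c\|^2,\label{eq-ch}\\
\frac{d{\mathcal B}(\pi^+\pi^-)}{ds}&=v_\pi\|a_1\|^2,&\frac{d{\mathcal B}(K^+K^-)}{ds}&=\frac{v_K}{2}\|a_1+ra_0\|^2,\\
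&&\frac{d{\mathcal B}(K^0\bar K^0)}{ds}&=\frac{v_K}{2}\|a_1-ra_0\|^2 .\label{eq-00}
\end{align}
The same equations hold for $B$ and $\bar B$ separately. For a charged pair the kernel therefore cancels completely:
\begin{equation}
\frac{d{\mathcal B}(K^+\bar K^0)/ds}{d{\mathcal B}(\pi^+\pi^0)/ds}=\frac{v_K(s)}{v_\pi(s)},\qquad
{\mathcal A}_{CP}^{K^+\bar K^0}(s)={\mathcal A}_{CP}^{\pi^+\pi^0}(s).
\label{eq-Rc}
\end{equation}
This holds for every initial meson and every bachelor state. For a neutral pair we obtain
\begin{equation}
R(s)\equiv\frac{d{\mathcal B}(K^+K^-)/ds}{d{\mathcal B}(\pi^+\pi^-)/ds}=E_+\frac{v_K(s)}{2v_\pi(s)},\qquad
\frac{d{\mathcal B}(K^0\bar K^0)/ds}{d{\mathcal B}(K^+K^-)/ds}=\frac{E_-}{E_+},
\label{eq-R}
\end{equation}
where
\begin{equation}
E_\pm=\frac{\|a_1\pm ra_0\|^2}{\|a_1\|^2}.
\end{equation}
Keeping only the $\rho$ family means setting $E_\pm=1$. The $K^+K^-$ and $K^0\bar K^0$ rates are equal for each resonance, as noted in Ref.~\cite{Wang21}, but they are not equal for the sum. At $r=1$ the former selects the $u\bar u$ source and the latter the $d\bar d$ source.

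The kernels at the ground-state poles are given by two-body decays. Let $A_\rho$ and $A_\omega$ be the amplitudes for $B\to\rho^0h$ and $B\to\omega h$, normalized to $\|A_V\|^2={\mathcal B}_V$. In the narrow-width limit $a_1(m_\rho^2)=A_\rho/(\sqrt2\pi f_\rho)$ and $a_0(m_\omega^2)=A_\omega/(\sqrt2\pi f_\omega)$. Above the kaon threshold we write
\begin{equation}
a_1(s)=\frac{k(s)A_\rho}{\sqrt2\pi f_\rho},\qquad r(s)a_0(s)=[1+\epsilon(s)]\frac{k(s)A_\omega}{\sqrt2\pi f_\rho},\qquad\kappa(s)=|k(s)|^2 .
\label{eq-eps}
\end{equation}
The function $\kappa$ is left free, except that we take it to be the same for $B$ and $\bar B$. The function $\epsilon$ collects the deviations from $r=1$, from $f_\omega=f_\rho$, and from a common $s$ dependence of $a_0$ and $a_1$. If $|\epsilon|\le\epsilon_0$ for both $B$ and $\bar B$, the triangle inequality gives
\begin{equation}
\left|\sqrt{E_\pm}-\sqrt{E^0_\pm}\right|\le\epsilon_0\sqrt{{\mathcal B}_\omega/{\mathcal B}_\rho},\qquad
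E^0_\pm=\frac{\|A_\rho\pm A_\omega\|^2}{{\mathcal B}_\rho}.
\label{eq-tri}
\end{equation}

For $B^+\to\pi^+K\bar K$ the interference in $E^0_\pm$ is fixed by other measured rates. With ideal mixing, $A_\omega-A_\rho=\sqrt2A_d$, where $A_d$ is the amplitude for $\pi^+$ and a $d\bar d$ vector meson. The parallelogram law then gives
\begin{equation}
E^0_-=\frac{2\|A_d\|^2}{{\mathcal B}_\rho},\qquad
E^0_+=\frac{2\left({\mathcal B}_\rho+{\mathcal B}_\omega-\|A_d\|^2\right)}{{\mathcal B}_\rho}.
\label{eq-E0}
\end{equation}
In the $U$-spin limit $A_d=A(K^+\bar K^{*0})+A(\pi^+\phi)$, as shown in Appendix~\ref{app-U}. Therefore
\begin{equation}
\left|\,\|A_d\|-\sqrt{{\mathcal B}(B^+\to K^+\bar K^{*0})}\,\right|\le\sqrt{{\mathcal B}(B^+\to\pi^+\phi)} .
\label{eq-Ad}
\end{equation}

The ratio $R$ can also be obtained without Eq.~(\ref{eq-amp}). In the $U$-spin limit, the $B^+\to\pi^+\pi^+\pi^-$ amplitude is the Bose-symmetrized $B^+\to\pi^+K^+K^-$ amplitude (Appendix~\ref{app-U}). Let $G_{KK}(s)$ and $G_{K\pi}(s)$ be the coefficients of $-2\vec q\cdot\vec q_h$ for the $P$-wave isobars in the $K^+K^-$ and $K^-\pi^+$ channels of the latter decay. The $\pi^+\pi^-$ isobar is then $G_{KK}+G_{K\pi}$. With physical masses in the phase space and the $P$-wave factor,
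\begin{equation}
R_U(s)=\frac{\beta_K^3}{\beta_\pi^3}\,\frac{\|G_{KK}\|^2}{\|G_{KK}+G_{K\pi}\|^2}.
\label{eq-RU}
\end{equation}
When the $K^-\pi^+$ $P$ wave is small, flavour symmetry thus predicts \emph{equal} amplitudes for $K^+K^-$ and $\pi^+\pi^-$. The familiar factor $1/2$ between the couplings applies to the isovector part only.

\section{Numerical results and discussions}\label{sec-res}

All the numbers below follow from the formulae above and from published measurements. No fit or new PQCD integration is involved. We take $f_\rho=216\pm3$~MeV as in Ref.~\cite{Wang21}, and the branching fractions from Ref.~\cite{PDG}.

Integration of Eqs.~(\ref{eq-ch})--(\ref{eq-00}) over $m<1.66$~GeV gives
\begin{align}
{\mathcal B}(K^+\bar K^0)&=\bar\kappa\,C\,{\mathcal B}(B\to\rho^+h),\label{eq-tot1}\\
{\mathcal B}(K^+K^-)+{\mathcal B}(K^0\bar K^0)&=\bar\kappa\,C\,({\mathcal B}_\rho+{\mathcal B}_\omega)\qquad(\epsilon=0),\label{eq-tot2}
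\end{align}
with the universal coefficient
\begin{equation}
C=\frac{I_K}{2\pi^2f_\rho^2}=(1.35\pm0.09)\times10^{-2}.
\end{equation}
Here $\bar\kappa$ is the average of $\kappa(s)$ with weight $v_K$, and $\kappa=\|a_c(s)\|^2/\|a_c(m_\rho^2)\|^2$ for a charged pair. The interference between the two families cancels in Eq.~(\ref{eq-tot2}). Table~\ref{tab-all} lists the results for modes with measured two-body partners.

\begin{table}[t]
\caption{Coherent $P$-wave branching fractions from the $\rho$ and $\omega$ families for $m_{K\bar K}<1.66$~GeV, divided by $\bar\kappa$. In the last three rows the input is ${\mathcal B}_\rho+{\mathcal B}_\omega$, and the error of the result includes $\epsilon_0=0.25$.}
\label{tab-all}
\begin{ruledtabular}
\begin{tabular}{lcc}
Decay modes&Two-body input ($10^{-6}$)&${\mathcal B}/\bar\kappa$ ($10^{-8}$)\\ \hline
$B^+\to\pi^0K^+\bar K^0$&$10.9\pm1.4$&$15\pm2$\\
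$B^0\to\pi^-K^+\bar K^0+\pi^+K^-K^0$&$23.0\pm2.3$&$31\pm4$\\
$B^+\to K^0K^+\bar K^0$&$7.3\pm1.2$&$10\pm2$\\
$B^0\to K^+K^-K^0$&$7.0\pm0.9$&$9.5\pm1.4$\\
$B^+\to\eta K^+\bar K^0$&$7.0\pm2.9$&$9\pm4$\\
$B^+\to\eta'K^+\bar K^0$&$9.7\pm2.2$&$13\pm3$\\ \hline
$B^+\to\pi^+(K^+K^-+K^0\bar K^0)$&$15.2\pm1.3$&$21\pm5$\\
$B^+\to K^+(K^+K^-+K^0\bar K^0)$&$10.2\pm0.6$&$14\pm5$\\
$B^0\to K^0(K^+K^-+K^0\bar K^0)$&$8.2\pm1.2$&$11\pm4$\\
\end{tabular}
\end{ruledtabular}
\end{table}

For $B^0\to\pi^-K^+\bar K^0$ and $B_s^0\to K^-K^+\bar K^0$ the pair is emitted by the colour-allowed current. At leading order $\kappa$ is then proportional to $\lambda^{3/2}|f_+^{B\to h}(s)|^2$. At the mean value $s=1.90$~GeV$^2$ of the $\tau$ data, a single or a double $B^*$ pole in $f_+$ gives $\kappa=0.95$ or $1.04$. To this order, each of the two branching fractions is $(1.35\pm0.11)\%$ of that of its two-body partner with $\rho^+$. When the spectator quark enters the pair, $\bar\kappa$ may be far from one, and the kernel should be eliminated by Eq.~(\ref{eq-Rc}) or (\ref{eq-R}).

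We now do this for $B^+\to\pi^+K^+K^-$. The two-body inputs, in units of $10^{-6}$, are ${\mathcal B}_\rho=8.3\pm1.2$, ${\mathcal B}_\omega=6.9\pm0.5$, ${\mathcal B}(K^+\bar K^{*0})=0.59\pm0.08$ and ${\mathcal B}(\pi^+\phi)=0.032\pm0.015$. For the central values, Eq.~(\ref{eq-Ad}) confines $\|A_d\|^2$ to $(0.35\text{--}0.90)\times10^{-6}$, and Eq.~(\ref{eq-E0}) gives
\begin{equation}
3.45\le E^0_+\le3.58,\qquad0.08\le E^0_-\le0.22 .
\end{equation}
The interference is close to maximal. This conclusion is insensitive to $U$-spin breaking, since doubling the upper limit on $\|A_d\|^2$ would only lower $E_+^0$ to $3.2$.

By Eq.~(\ref{eq-tri}), $\sqrt{E_+}=1.87\pm0.91\,\epsilon_0$. We adopt $\epsilon_0=0.25$. This is an assigned theory uncertainty, not a derived bound. For orientation, the ratios $c^K_\omega f_\rho/(c^K_\rho f_\omega)$ for the three pairs of states in Ref.~\cite{Wang21} are $0.98$, $0.82$ and $1.10$ with $f_\omega=197$~MeV~\cite{BSZ}, although the fits collected there scatter more widely for the excited states. Including the error $\pm0.3$ from the two-body rates, we have
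\begin{equation}
E_+=3.5\pm0.9 .
\label{eq-Ep}
\end{equation}

The remaining input is the $\pi^+\pi^-$ $P$ wave in $B^+\to\pi^+\pi^+\pi^-$. It is the coherent sum of the $\rho(770)$ and $\rho(1450)$ amplitudes, whose fractions and relative phase were measured by LHCb~\cite{LHCb-PRL}. We reconstruct it in Appendix~\ref{app-ls}. The three LHCb solutions differ by a factor of two in the $\rho(1450)$ fraction, but their full $P$ waves agree within about $16\%$ between $1.06$ and $1.46$~GeV. We use the isobar solution for the central values.

\begin{table}[t]
\caption{$P$-wave branching fractions for $B^+\to\pi^+P^+P^-$ in bins of the pair mass, in units of $10^{-8}$. The two predictions use no information on the $\rho(1450)$ component of $B^+\to\pi^+K^+K^-$, which is shown in the sixth column. The last column is the kernel implied by the $\pi^+\pi^-$ data.}
\label{tab-res}
\begin{ruledtabular}
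\begin{tabular}{ccccccc}
$m$ (GeV)&$\pi^+\pi^-$, LHCb&$R$&$K^+K^-$, Eq.~(\ref{eq-R})&$K^+K^-$, Eq.~(\ref{eq-RU})&$K^+K^-$, LHCb&$\kappa$\\ \hline
1.06--1.14&34.2&0.061&2.1&2.8&2.5&1.7\\
1.14--1.22&28.7&0.146&4.2&4.5&5.9&2.0\\
1.22--1.30&26.6&0.261&7.0&6.0&11.0&2.5\\
1.30--1.38&26.3&0.460&12.1&7.6&18.1&3.6\\ \hline
1.06--1.38&116&&25&21&37.5&\\ \hline
1.38--1.46&24.9&1.09&27&8.6&24.1&7.4\\
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab-res} shows the outcome. Summing the first four bins, we predict
\begin{equation}
{\mathcal B}(B^+\to\pi^+[K^+K^-]_P)=(2.5\pm0.9)\times10^{-7},\qquad1.06<m_{KK}<1.38~{\rm GeV}.
\label{eq-main}
\end{equation}
The error combines in quadrature $26\%$ from $E_+$, $16\%$ from the $\rho(1450)$ fraction in the pion mode, $9\%$ from ${\mathcal B}(B^+\to\pi^+\pi^+\pi^-)$ and $6\%$ from $v_K$. It also includes an assigned $10\%$ for $v_\pi$ and $5\%$ for the line-shape normalization and the use of bin centres. The K-matrix and quasi-model-independent (QMI) solutions give $2.9\times10^{-7}$ and $2.6\times10^{-7}$.

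Apart from $\phi(1020)$, the component named $\rho(1450)^0$ is the only $K^+K^-$ $P$ wave in the fit of Ref.~\cite{LHCb-KK}. It must therefore be compared with the whole $\rho$ and $\omega$ contribution. In the range of Eq.~(\ref{eq-main}) it amounts to
\begin{equation}
{\mathcal B}_{\rm LHCb}=(3.8\pm0.3)\times10^{-7},
\end{equation}
which is $1.3$ standard deviations above our result. The mass dependence is reproduced as well. The measured rate grows by a factor of seven across the four bins, while its ratio to the prediction stays between $1.2$ and $1.6$.

Equation~(\ref{eq-RU}) provides a check which uses neither factorization nor the spectral functions. At the ground-state poles its last factor is $E^0_+/4=0.88$, and $\|G_{K\pi}\|/\|G_{KK}\|=0.20$. Keeping these values gives $2.1\times10^{-7}$ in the same mass range. If only the ratio $0.20$ is kept and the relative phase is arbitrary, the factor lies between $1/1.2^2$ and $1/0.8^2$, and the result between $1.7\times10^{-7}$ and $3.7\times10^{-7}$. These numbers do not include the errors of the pion data or $U$-spin breaking in the amplitudes.

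The origin of the puzzle can now be traced. If one keeps only the $\rho(1450)$ term of the pion mode and multiplies it by the isovector $SU(3)$ ratio $\beta_K^3/4\beta_\pi^3$, the four bins give $1.1\times10^{-8}$. Using the full $\pi^+\pi^-$ $P$ wave multiplies this by $5.7$. The $\omega$ family multiplies it by $3.5$, and the measured $SU(3)$ breaking in $|F_K/F_\pi|^2$ by a further $1.2$. The ratio $0.107$ of Refs.~\cite{Wang20,Wang21} may well be right for the partial widths of $\rho(1450)$, but it is not the ratio that the two Dalitz analyses measure. No anomalous coupling of $\rho(1450)$ to kaons is needed in this mass range.

The comparison has limits. The range of Eq.~(\ref{eq-main}) contains $23\%$ of the LHCb component, and the next bin another $15\%$. At higher masses $|F_\pi|$ falls into a deep minimum, so that Eq.~(\ref{eq-R}) becomes sensitive to any small violation of Eq.~(\ref{eq-amp}). The jump of $\kappa$ in the last row of Table~\ref{tab-res} suggests that either this assumption or the two-resonance description of the pion data is already failing there. Flavour symmetry is also badly broken in that bin, where $|F_K/F_\pi|^2\approx3$, and Eq.~(\ref{eq-RU}) falls short by the same factor. We thus attach little weight to the agreement of Eq.~(\ref{eq-R}) in the last bin, and we make no prediction for this mode above $1.46$~GeV. We have also taken the growth of $\kappa$ from the pion data and have not explained it.

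Our explanation has a direct test. A $P$-wave $K^0\bar K^0$ pair appears as $K_SK_L$. For the central two-body rates, Eqs.~(\ref{eq-R}) and (\ref{eq-tri}) give
\begin{equation}
\frac{d{\mathcal B}(B^+\to\pi^+[K_SK_L]_P)/ds}{d{\mathcal B}(B^+\to\pi^+[K^+K^-]_P)/ds}
\le\left(\frac{0.465+0.228}{1.857-0.228}\right)^2<0.2
\label{eq-test}
\end{equation}
for $\epsilon_0=0.25$, and the ratio is $0.02$--$0.06$ for $\epsilon=0$. If the LHCb component were a genuine $\rho(1450)^0$, isospin would make this ratio equal to one, whatever the coupling of the resonance to kaons.

\section{Summary}\label{sec-sum}

We have summed the contributions of the $\rho$ and $\omega$ families to the kaon pair in $B\to K\bar Kh$ coherently, within the quasi-two-body framework in which they had been calculated separately. For a charged pair, the spectrum and the local $CP$ asymmetry follow from those of the pion pair with no free parameter. For a neutral pair one interference factor remains. We determined it for $B^+\to\pi^+K^+K^-$ from two-body data and $U$-spin, with the result $3.5\pm0.9$, where the error is dominated by an assigned uncertainty for symmetry breaking and mass dependence.

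The $\pi^+\pi^-$ $P$ wave measured by LHCb then implies $(2.5\pm0.9)\times10^{-7}$ for the $K^+K^-$ $P$ wave between $1.06$ and $1.38$~GeV, compared with the observed $(3.8\pm0.3)\times10^{-7}$. The discrepancy of a factor of $17$ found with $\rho(1450)$ alone is replaced in this range by a factor of $1.5$, which is not significant. The region above $1.46$~GeV remains open. The suppression of $P$-wave $K_SK_L$ in Eq.~(\ref{eq-test}) distinguishes this picture from a large $\rho(1450)K\bar K$ coupling and could be tested at Belle~II.

\appendix

\section{Line shapes}\label{app-ls}

Masses are in GeV. For a resonance of mass $m_j$ and width $\Gamma_j$ we write
\begin{equation}
D_j(s)=m_j^2-s+f_j(s)-im_j\Gamma_j\frac{m_j}{m}\frac{q^3}{q_j^3}X_j^2 ,
\end{equation}
where $q=|\vec q\,|$ and $q_j$ is its value at $m=m_j$. The Breit--Wigner form has $f_j=0$. The Gounaris--Sakurai (GS) form~\cite{GS} has
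\begin{equation}
f_j=\frac{\Gamma_jm_j^2}{q_j^3}\left\{q^2[h(s)-h(m_j^2)]+(m_j^2-s)q_j^2h'(m_j^2)\right\},\qquad
h(s)=\frac{2q}{\pi m}\ln\frac{m+2q}{2m_\pi}.
\end{equation}

For $F_\pi$ we use the isovector part of the BaBar fit~\cite{BaBar-pi}, which serves only to interpolate the measured modulus. It is
\begin{equation}
F_\pi=\frac{N(s)}{\sum_jc_j},\qquad N(s)=\sum_jc_j\frac{D_j(0)}{D_j(s)},
\end{equation}
with GS functions, $X_j=1$, and $D_j(0)$ obtained by analytic continuation. The parameters $(m_j,\Gamma_j,c_j)$ are $(0.7750,\,0.1496,\,1)$, $(1.493,\,0.427,\,0.158e^{3.76i})$, $(1.861,\,0.316,\,0.068e^{1.39i})$ and $(2.254,\,0.109,\,0.0051e^{0.70i})$. They give $|\sum_jc_j|^2=0.788$ and the values of $N$ in Table~\ref{tab-ls}.

The LHCb amplitudes~\cite{LHCb-KK,LHCb-PRD} are products of $1/D_j$, the factor $-2\vec q\cdot\vec q_h$, and two barrier factors of radius $4$~GeV$^{-1}$. For the resonance, $X_j^2=(1+16q_j^2)/(1+16q^2)$. The squared barrier factor of the $B$ meson is proportional to $1/|\vec q_h|^2$ to good accuracy. Neglecting the bachelor mass, the mass distribution of one component is then proportional to $(m_B^2-s)q^3X_j^2/|D_j|^2$. Normalized to unity, it reads
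\begin{equation}
g_j(m)=\frac{2m(m_B^2-s)}{J_j}\,{\rm Im}\frac1{D_j},\qquad J_j=\int ds\,(m_B^2-s)\,{\rm Im}\frac1{D_j}.
\end{equation}
We need three cases. The label $j=1$ denotes $\rho(770)\to\pi^+\pi^-$, in the GS form with $(m_j,\Gamma_j)=(0.775,0.149)$. The labels $j=2$ and $j=K$ denote $\rho(1450)\to\pi^+\pi^-$ and $K^+K^-$, in the Breit--Wigner form with $(1.465,0.400)$. The substitution $s=m_j^2+m_j\Gamma_j\tan\theta$ makes the integrands nearly flat, and Simpson's rule gives $J_1=79.4$, $J_2=70.5$ and $J_K=66.4$~GeV$^2$, to about $2\%$.

In the pion mode each fit fraction ${\mathcal F}_j$ also contains the overlap of the two Bose-symmetrized terms. For a narrow resonance the direct term is proportional to $\pi(m_B^2-m_j^2)/(3m_j\Gamma_j)$ and the overlap to $\pi^2z_j^2$, where $z_j=(m_B^2-3m_j^2)/(m_B^2-m_j^2)$ is the helicity cosine at the crossing of the bands. Their ratio gives the estimate $x_2=0.15$. The $\rho(770)$ bands cross outside the Dalitz plot, and we set $x_1=0$. With ${\mathcal B}_{3\pi}=(15.2\pm1.4)\times10^{-6}$~\cite{PDG},
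\begin{equation}
\frac{d{\mathcal B}(\pi^+\pi^-)}{dm}=b_1+b_2+2\sqrt{b_1b_2}\,\bar c,\qquad b_j=\frac{{\mathcal B}_{3\pi}{\mathcal F}_j}{1+x_j}\,g_j,
\end{equation}
where
\begin{equation}
\bar c=\frac12\sum_\pm\cos(\varphi_\pm+\arg D_1-\arg D_2)
\end{equation}
and $\varphi_\pm$ is the phase of $\rho(1450)$ in $B^\pm$ decay. The small effects of $\rho$--$\omega$ mixing and of the $CP$ asymmetries of the moduli are neglected.

The measured values~\cite{LHCb-PRL} of $({\mathcal F}_1,{\mathcal F}_2,\varphi_+,\varphi_-)$ are $(55.5\%,\,5.2\%,\,127^\circ,\,154^\circ)$ for the isobar solution, $(56.5\%,\,10.5\%,\,155^\circ,\,-166^\circ)$ for the K-matrix solution, and $(54.8\%,\,7.4\%,\,147^\circ,\,-175^\circ)$ for the QMI solution. The error of the isobar ${\mathcal F}_2$ is $\pm1.9\%$. The LHCb $K^+K^-$ distribution is $1.60\times10^{-6}g_K$. The measured entries of Table~\ref{tab-res} are the densities of Table~\ref{tab-ls} multiplied by $0.08$~GeV.

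\begin{table}[t]
\caption{Line shapes at the bin centres. The $D_j$ are in GeV$^2$. The $b_j$ and the last four rows, which give $d{\mathcal B}/dm$, are in $10^{-6}$~GeV$^{-1}$. The rows $b_j$ and $\bar c$ refer to the isobar solution.}
\label{tab-ls}
\footnotesize
\begin{ruledtabular}
\begin{tabular}{lccccc}
$m$ (GeV)&1.10&1.18&1.26&1.34&1.42\\ \hline
$N$&$-1.132+0.241i$&$-0.942+0.061i$&$-0.774-0.101i$&$-0.565-0.247i$&$-0.279-0.294i$\\
$D_1$&$-0.588-0.145i$&$-0.758-0.149i$&$-0.938-0.153i$&$-1.128-0.156i$&$-1.327-0.159i$\\
$D_2$&$0.936-0.530i$&$0.754-0.546i$&$0.559-0.560i$&$0.351-0.571i$&$0.130-0.581i$\\
$D_K$&$0.936-0.206i$&$0.754-0.330i$&$0.559-0.425i$&$0.351-0.499i$&$0.130-0.558i$\\
$b_1$&2.46&1.66&1.19&0.895&0.694\\
$b_2$&0.262&0.384&0.578&0.866&1.17\\
$\bar c$&0.970&0.964&0.940&0.867&0.691\\ \hline
$\pi\pi$, isobar&4.28&3.59&3.33&3.29&3.11\\
$\pi\pi$, K-matrix&4.75&4.08&3.86&3.82&3.55\\
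$\pi\pi$, QMI&4.37&3.69&3.42&3.32&3.04\\
$K^+K^-$&0.316&0.733&1.38&2.26&3.01\\
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Decay amplitudes in the $U$-spin limit}\label{app-U}

We derive the two $U$-spin relations used in the text; compare Refs.~\cite{SS,BGR,XLH}. The $B^+$ meson is a $U$-spin singlet. The $\bar b\to\bar d$ effective Hamiltonian, including the electroweak penguins, is the $d$ component of a doublet. Let the indices $i,j,k$ take the values $d,s$, and write $P^+_i=u\bar q_i$, $P^-_k=q_k\bar u$ and $V_{kj}=q_k\bar q_j$. The product of three doublets contains the doublet twice, so each of the following decays has two invariant amplitudes.

For the two-body decays,
\begin{equation}
A(B^+\to P^+_iV_{kj})=A_1\,\delta_{jd}\delta_{ik}+A_2\,\delta_{id}\delta_{jk}.
\end{equation}
This gives $A(K^+\bar K^{*0})=A_1$, $A(\pi^+\phi)=A_2$ and $A_d=A_1+A_2$, from which Eq.~(\ref{eq-Ad}) follows.

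For the three-body decays, Bose symmetry relates the two invariants:
\begin{equation}
A\big(B^+\to P^+_i(p_1)P^+_j(p_2)P^-_k(p_3)\big)=G(s_{23},s_{13})\,\delta_{id}\delta_{jk}+G(s_{13},s_{23})\,\delta_{jd}\delta_{ik},
\end{equation}
with $s_{ab}=(p_a+p_b)^2$. Hence
\begin{equation}
A(\pi^+K^+K^-)=G(s_{23},s_{13}),\qquad A(\pi^+\pi^+\pi^-)=G(s_{23},s_{13})+G(s_{13},s_{23}).
\end{equation}
The first argument of $G$ is the squared mass of $K^+K^-$, and the second that of $K^-\pi^+$. The $P$-wave isobar of the pion mode in $s_{23}$ thus receives $G_{KK}$ from the first term and $G_{K\pi}$ from the second, which proves Eq.~(\ref{eq-RU}).

At the ground-state poles, with $A_2$ neglected, $G_{KK}+G_{K\pi}$ is proportional to $\sqrt2A_\rho$ and $G_{K\pi}$ to $-A_d$, with the same coefficient. Then $G_{KK}$ is proportional to $(A_\rho+A_\omega)/\sqrt2$, and the last factor of Eq.~(\ref{eq-RU}) equals $E^0_+/4$.

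\begin{thebibliography}{99}
\bibitem{LHCb-KK} R.~Aaij {\it et al.} (LHCb Collaboration), Phys. Rev. Lett. {\bf 123}, 231802 (2019), arXiv:1905.09244.
\bibitem{PDG} P.~A.~Zyla {\it et al.} (Particle Data Group), Prog. Theor. Exp. Phys. {\bf 2020}, 083C01 (2020).
\bibitem{LHCb-PRL} R.~Aaij {\it et al.} (LHCb Collaboration), Phys. Rev. Lett. {\bf 124}, 031801 (2020), arXiv:1909.05211.
\bibitem{LHCb-PRD} R.~Aaij {\it et al.} (LHCb Collaboration), Phys. Rev. D {\bf 101}, 012006 (2020), arXiv:1909.05212.
\bibitem{Wang20} W.-F.~Wang, Phys. Rev. D {\bf 101}, 111901 (2020), arXiv:2004.09027.
\bibitem{Wang21} W.-F.~Wang, Phys. Rev. D {\bf 103}, 056021 (2021), arXiv:2012.15039.
\bibitem{CC20} H.-Y.~Cheng and C.-K.~Chua, Phys. Rev. D {\bf 102}, 053006 (2020), arXiv:2007.02558.
\bibitem{ZLL} Z.-T.~Zou, Y.~Li and H.-n.~Li, arXiv:2007.13141.
\bibitem{Jia26} M.-Y.~Jia, J.-X.~Wang, L.-F.~Yang, A.-J.~Ma and W.-F.~Wang, arXiv:2602.01534.
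\bibitem{LLW} Z.~Ligeti, M.~Luke and M.~B.~Wise, Phys. Lett. B {\bf 507}, 142 (2001).
\bibitem{CHST} C.-K.~Chua, W.-S.~Hou, S.-Y.~Shiau and S.-Y.~Tsai, Phys. Rev. D {\bf 67}, 034012 (2003).
\bibitem{BKK} C.~Bruch, A.~Khodjamirian and J.~H.~K\"uhn, Eur. Phys. J. C {\bf 39}, 41 (2005).
\bibitem{CCS} H.-Y.~Cheng, C.-K.~Chua and A.~Soni, Phys. Rev. D {\bf 72}, 094003 (2005).
\bibitem{SS} A.~Soni and D.~A.~Suprun, Phys. Lett. B {\bf 635}, 330 (2006).
\bibitem{BGR} B.~Bhattacharya, M.~Gronau and J.~L.~Rosner, Phys. Lett. B {\bf 726}, 337 (2013).
\bibitem{XLH} D.~Xu, G.-N.~Li and X.-G.~He, Phys. Lett. B {\bf 728}, 579 (2014).
\bibitem{Tsai} Y.-S.~Tsai, Phys. Rev. D {\bf 4}, 2821 (1971).
\bibitem{BaBar-tau} J.~P.~Lees {\it et al.} (BaBar Collaboration), Phys. Rev. D {\bf 98}, 032010 (2018), arXiv:1806.10280.
\bibitem{WL} W.-F.~Wang and H.-n.~Li, Phys. Lett. B {\bf 763}, 29 (2016).
\bibitem{BSZ} A.~Bharucha, D.~M.~Straub and R.~Zwicky, J. High Energy Phys. {\bf 08}, 098 (2016).
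\bibitem{GS} G.~J.~Gounaris and J.~J.~Sakurai, Phys. Rev. Lett. {\bf 21}, 244 (1968).
\bibitem{BaBar-pi} J.~P.~Lees {\it et al.} (BaBar Collaboration), Phys. Rev. D {\bf 86}, 032013 (2012), arXiv:1205.2228.
\end{thebibliography}

\end{document}
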